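\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qseq}{\mathbf{q}}
\newcommand{\hqseq}{{\hat{\mathbf{q}}}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\loopconf}{\boldsymbol{\ell}}
\newcommand{\loopmaps}{\mathcal{LM}}

\title{A maximum principle for random planar maps\\ coupled to an $O(n)$ loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Budd's theorem that, for $n\in[0,2]$, every solution of the fixed-point equation of the rigid $O(n)$ loop model yields the true partition function, and that the corresponding random map has a finite expected number of vertices.
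Both statements follow from one application of the maximum principle to the recursion obtained by deleting the root edge.
The proof is self-contained and needs no enumeration formula for Boltzmann maps.
It also shows that this recursion has at most one non-negative solution.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Planar maps decorated by loops form one of the standard models of a random surface coupled to a statistical system.
They were first analysed with matrix integrals \cite{Kos89} and later combinatorially by Borot, Bouttier and Guitter \cite{BBG12}, who cut the map along its outermost loops.
The part outside these loops is an undecorated Boltzmann map, whose face weights satisfy a fixed-point equation.
Before computing with this equation, one has to know that a solution really describes the loop model.
It is easy to show that a solution bounds the partition function from above, but a nonlinear system may well have solutions other than its smallest one.

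Budd \cite[Theorem 1]{Bud18} proved that for loop weight $n\leq 2$ there are no such spurious solutions, and that the expected number of vertices is finite.
Together with Chen's appendix to the same paper, this theorem justifies the phase diagram found in \cite{BBG12}.
We refer to \cite{ADH24,Kam24} for later work on the critical models.

The proof in \cite{Bud18} builds a random map by a peeling algorithm, shows that the algorithm terminates, and then identifies the law of its output.
Termination comes from a supermartingale defined through the trapping probability of a \emph{ricocheted random walk}.
The analysis of that walk rests on the enumeration of pointed Boltzmann maps and on ladder heights, and the trapping probability is computed by contour integration.
Korzhenkova \cite{Kor21} has carried this strategy over to loops on triangles, and we are not aware of a different proof.
For undecorated maps the finiteness of the expected number of vertices was shown by Bernardi, Curien and Miermont \cite{BCM19}.

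The purpose of this note is to derive the theorem from the deletion of a single edge.
We subtract the partition function from a given solution and find that the difference, suitably rescaled, is subharmonic and vanishes at infinity.
It is therefore largest at perimeter zero, where its value is known.

\subsection{Main results}

We follow the notation of \cite{Bud18}.
All maps are finite, planar, bipartite and rooted at an oriented edge.
The \emph{root face} lies to the right of the root edge, and its degree is the \emph{perimeter}.
The map consisting of one vertex is the only map of perimeter $0$.
A \emph{loop-decorated map} $(\map,\loopconf)$ is a map $\map$ with a set $\loopconf$ of disjoint unoriented simple cycles on its dual.
These \emph{loops} stay away from the root face, visit quadrangles only, and cross each visited quadrangle from one side to the opposite side.
We write $\loopmaps^{(p)}$ for the set of loop-decorated maps of perimeter $2p$, and $|\map|$ for the number of vertices of $\map$.

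Throughout, $g$, $n$ and the entries of weight sequences such as $\qseq=(q_k)_{k\geq1}$ are non-negative real numbers.
Set
\begin{equation*}
w(\map,\loopconf)=\prod_{\ell\in\loopconf} n\,g^{|\ell|}\prod_f q_{\deg(f)/2},
\qquad
F^{(p)}(\qseq,g,n)=\sum_{(\map,\loopconf)\in\loopmaps^{(p)}}w(\map,\loopconf),
\end{equation*}
where $|\ell|$ is the length of $\ell$ and $f$ runs over the non-root faces that no loop visits.
The triple $(\qseq,g,n)$ is \emph{admissible} if every $F^{(p)}(\qseq,g,n)$ is finite.
Normalising $w$ on $\loopmaps^{(p)}$ then defines the \emph{Boltzmann loop-decorated map} of perimeter $2p$.
Undecorated maps have partition function $W^{(p)}(\qseq)=F^{(p)}(\qseq,0,0)$, and $\qseq$ is called admissible if $(\qseq,0,0)$ is.

\begin{theorem}[Equivalence of admissibility, Budd \cite{Bud18}]\label{thm:admissibility}
Let $n\in[0,2]$. Then $(\qseq,g,n)$ is admissible if and only if some admissible sequence $\hqseq$ satisfies the fixed-point equation
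\begin{equation}\label{eq:fixedpoint}
q_k=\hat q_k-n\,g^{2k}\,W^{(k)}(\hqseq)\qquad(k\geq1).
\end{equation}
For every such $\hqseq$ and every $p$ we have $F^{(p)}(\qseq,g,n)=W^{(p)}(\hqseq)$, and the Boltzmann loop-decorated map of perimeter $2p$ has a finite expected number of vertices.
\end{theorem}

We deduce this from a statement about the \emph{loop equation} of $(\qseq,g,n)$,
\begin{equation}\label{eq:loop}
x_p=\Phi_p(x):=\sum_{k\geq1}\bigl(q_k+n\,g^{2k}x_k\bigr)\,x_{p+k-1}+\sum_{\substack{a,b\geq0\\a+b=p-1}}x_a\,x_b\qquad(p\geq1).
\end{equation}
By a \emph{solution} we always mean a sequence $x=(x_p)_{p\geq0}$ of finite non-negative numbers that satisfies \eqref{eq:loop} and has $x_0=1$.
To keep track of vertices we put, for $t\in(0,1]$,
\begin{equation*}
F_t^{(p)}=\sum_{(\map,\loopconf)\in\loopmaps^{(p)}}t^{|\map|}\,w(\map,\loopconf),
\end{equation*}
so that $F_t^{(0)}=t$ and $F_1^{(p)}=F^{(p)}(\qseq,g,n)$.

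\begin{theorem}[Comparison]\label{thm:comparison}
Let $n\in[0,2]$ and let $x$ be a solution of the loop equation. Then $\sum_p x_pz^p$ has a radius of convergence $r\in(0,1]$, and
\begin{equation}\label{eq:comparison}
0\leq x_p-F_t^{(p)}\leq(1-t)\,r^{-p}\qquad\text{for all }p\geq0\text{ and }t\in(0,1].
\end{equation}
\end{theorem}

Taking $t=1$ identifies $x$ with the partition function, and letting $t\uparrow1$ bounds the expected number of vertices.

Several ingredients of the proof are borrowed.
Root-edge deletion is due to Tutte \cite{Tut68}, and its version with loops is one peeling step of \cite{Bud18}, based on the decomposition of \cite{BBG12}.
The measure $\nu$ of Section \ref{sec:step} was introduced in \cite{Bud16}.
For the partition function of undecorated maps it is known to have mass one \cite[Lemma 5.2]{Cur23}, and an analogue for polynomial catalytic equations appears in \cite{CC25}.
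The kernel in our inequality \eqref{eq:ricochet} is that of the ricocheted walk of \cite{Bud18}.
What we add is a direct bound on the mass of $\nu$, valid for an arbitrary solution, and the use of the maximum principle on $x_p-F_t^{(p)}$.
These replace the construction of the random map and the whole analysis of the walk.
The other theorems of \cite{Bud18} are not treated here.

\subsection{Outline}

Section \ref{sec:peeling} derives the loop equation and the lower bound in \eqref{eq:comparison}.
Section \ref{sec:step} associates to each solution a measure of mass at most one.
Section \ref{sec:proof} applies the maximum principle and proves both theorems.
None of the proofs relies on a cited result.

\section{Peeling the root edge}\label{sec:peeling}

In the next lemma sums take values in $[0,\infty]$, with $0\cdot\infty=0$.

\begin{lemma}\label{lem:peel}
For $t\in(0,1]$ the sequence $F_t=(F_t^{(p)})_{p\geq0}$ satisfies $F_t^{(p)}=\Phi_p(F_t)$ for all $p\geq1$.
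Moreover, every solution $x$ satisfies $F_t^{(p)}\leq x_p$ for all $p\geq0$.
\end{lemma}

\begin{proof}
Let $(\map,\loopconf)\in\loopmaps^{(p)}$ with $p\geq1$, let $e$ be its root edge, and let $f$ be the face to the left of $e$.
No loop crosses $e$, since $e$ borders the root face.
There are three cases.
\begin{itemize}
\item[$\mathsf G$:] The face $f$ is the root face.
Then $e$ is a bridge, and deleting it leaves an ordered pair of loop-decorated maps of perimeters $2a$ and $2b$ with $a+b=p-1$.
\item[$\mathsf C$:] The face $f$ is a non-root face of degree $2k$ that no loop visits.
Deleting $e$ merges $f$ with the root face and leaves a loop-decorated map of perimeter $2(p+k-1)$.
The weight removed is $q_k$.
\item[$\mathsf L$:] The face $f$ is visited by a loop $\ell$.
Erase $\ell$ and the edges it crosses.
This leaves two connected components, one on each side of $\ell$.
Every quadrangle of $\ell$ has one uncrossed side in each component, so each component acquires a face of degree $|\ell|$, and $|\ell|=2k$ is even.
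The component not containing $e$, rooted at the side of $f$ opposite to $e$ and with its new face as root face, is a loop-decorated map of perimeter $2k$.
In the other component we delete $e$ as in case $\mathsf C$, which leaves perimeter $2(p+k-1)$.
The weight removed is $n\,g^{2k}$.
\end{itemize}
After a deletion each piece is rooted at the corner from which $e$ was removed (the corner at the origin of $e$ in case $\mathsf C$).
Each operation is a bijection onto all maps, or pairs of maps, of the stated perimeters.
Indeed, one can put $e$ back in exactly one way.
In case $\mathsf L$ one then places the map of perimeter $2k$ in the new face and joins the two contours corner by corner with $2k$ edges, the roots fixing the alignment.
Every vertex of $\map$ belongs to exactly one piece, so summing $t^{|\map|}w(\map,\loopconf)$ over the three cases gives $F_t^{(p)}=\Phi_p(F_t)$.

Let $F_{t,m}^{(p)}$ be the contribution to $F_t^{(p)}$ of maps with at most $m$ edges.
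The pieces above have fewer edges than $\map$, so $F_{t,m+1}^{(p)}\leq\Phi_p(F_{t,m})$ for $p\geq1$.
We also have $F_{t,m}^{(0)}=t\leq x_0$, and $F_{t,0}^{(p)}=0$ for $p\geq1$.
Since $\Phi_p$ is monotone, induction on $m$ gives $F_{t,m}^{(p)}\leq x_p$ for all $m$ and $p$.
Now let $m\to\infty$.
\end{proof}

\section{The step distribution}\label{sec:step}

Fix a solution $x$ and set $\hat q_k=q_k+n\,g^{2k}x_k$.
The loop equation of $(\qseq,g,n)$ then reads
\begin{equation}\label{eq:tutte}
x_p=\sum_{k\geq1}\hat q_k\,x_{p+k-1}+\sum_{a+b=p-1}x_a\,x_b\qquad(p\geq1),
\end{equation}
which is the loop equation of $(\hqseq,0,0)$.
Let $r$ be the radius of convergence of $X(z)=\sum_{p\geq0}x_pz^p$.

\begin{lemma}\label{lem:radius}
We have $x_p\geq1$ for all $p$, $r\in(0,1]$, and $X(r)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:tutte} we have $x_p\geq x_0x_{p-1}$, so $x_p\geq1$ and $r\leq1$.
If $\hat q_k>0$ for some $k\geq2$, then $x_{p+k-1}\leq x_p/\hat q_k$ for all $p\geq1$, so $r>0$.
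Otherwise \eqref{eq:tutte} is the Catalan recursion $(1-\hat q_1)x_p=\sum_{a+b=p-1}x_ax_b$.
It forces $\hat q_1<1$ and $x_p=\frac1{p+1}\binom{2p}{p}(1-\hat q_1)^{-p}$, so again $r>0$.
Finally, \eqref{eq:tutte} gives $X(z)\geq zX(z)^2$ for $0<z<r$.
Hence $X(z)\leq1/z$, and $X(r)\leq1/r$ by monotone convergence.
\end{proof}

Define a measure $\nu$ on $\Z$ by
\begin{equation}\label{eq:nu}
\nu(k-1)=r^{1-k}\,\hat q_k,\qquad\nu(-k)=2\,r^k\,x_{k-1}\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:mass}
We have $\nu(\Z)\leq1$. If $n>0$, then $g\leq r$.
\end{lemma}

\begin{proof}
Write $u_p=r^px_p$ and $T_N=\sum_{p\geq N}u_p$, which is finite by Lemma \ref{lem:radius}.
Fix $K\geq1$ and let $p\geq2K$.
In \eqref{eq:tutte} keep only the terms with $k\leq K+1$, with $a<K$, or with $b<K$.
The last two conditions exclude each other, because $a+b\geq2K-1$.
Multiplying by $r^p$ gives
\begin{equation*}
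u_p\geq\sum_{|j|\leq K}\nu(j)\,u_{p+j}.
\end{equation*}
Summing over $p\geq N$, for any $N\geq2K$, we obtain
\begin{equation*}
T_N\geq\sum_{|j|\leq K}\nu(j)\,T_{N+j}\geq c\,T_{N+K},\qquad\text{where }c=\sum_{|j|\leq K}\nu(j).
\end{equation*}
If $c>1$, then $u_p\leq T_p=O(c^{-p/K})$, and the radius of convergence of $X$ would exceed $r$.
So $c\leq1$ for every $K$, which proves $\nu(\Z)\leq1$.

Since $\hat q_k\geq n\,g^{2k}x_k$, it follows that
\begin{equation*}
1\geq\sum_{k\geq1}\nu(k-1)\geq n\,r\sum_{k\geq1}x_k\,(g^2/r)^k.
\end{equation*}
If $n>0$, then $X$ converges at $g^2/r$, and therefore $g^2/r\leq r$.
\end{proof}

\section{Proof of Theorem \ref{thm:admissibility}}\label{sec:proof}

We first establish the comparison theorem, keeping the notation of Section \ref{sec:step}.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
The claim about $r$ is in Lemma \ref{lem:radius}.
Fix $t\in(0,1]$ and set $D_p=x_p-F_t^{(p)}$.
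By Lemma \ref{lem:peel} we have $0\leq D_p\leq x_p$, and $D_p=\Phi_p(x)-\Phi_p(F_t)$ for $p\geq1$, where both series converge.
Each quadratic term can be bounded using
\begin{equation*}
x_ax_b-F_t^{(a)}F_t^{(b)}=x_aD_b+x_bD_a-D_aD_b\leq x_aD_b+x_bD_a.
\end{equation*}
For $p\geq1$ this gives
\begin{equation*}
D_p\leq\sum_{k\geq1}\hat q_k\,D_{p+k-1}+2\sum_{k=1}^{p}x_{k-1}\,D_{p-k}+n\sum_{k\geq1}g^{2k}\,x_{p+k-1}\,D_k.
\end{equation*}
In terms of $d_p=r^pD_p$ and the measure \eqref{eq:nu}, the same inequality reads
\begin{equation}\label{eq:ricochet}
d_p\leq\sum_{j\geq-p}\nu(j)\,d_{p+j}+\sum_{k\geq1}\frac n2\Bigl(\frac gr\Bigr)^{2k}\nu(-p-k)\,d_k.
\end{equation}
By Lemma \ref{lem:mass} and the assumption $n\leq2$, we have $\frac n2(g/r)^{2k}\leq1$.
Hence
\begin{equation}\label{eq:subharmonic}
d_p\leq\sum_{j\in\Z}\nu(j)\,d_{|p+j|}\qquad(p\geq1).
\end{equation}

Since $0\leq d_p\leq r^px_p\to0$ by Lemma \ref{lem:radius}, the sequence $(d_p)_{p\geq0}$ attains a maximum $M\geq0$.
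Suppose it does so at some $p\geq1$.
Separating the term $j=-p$ in \eqref{eq:subharmonic} and using $\nu(\Z)\leq1$, we find
\begin{equation*}
M\leq\nu(-p)\,d_0+\bigl(1-\nu(-p)\bigr)M.
\end{equation*}
As $\nu(-p)=2r^px_{p-1}>0$, this implies $M\leq d_0$.
So in every case $M=d_0=1-t$, which is \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissibility}]
Recall from \eqref{eq:tutte} that whenever $\hat q_k=q_k+n\,g^{2k}x_k$ for all $k\geq1$, the sequence $x$ is a solution for $(\qseq,g,n)$ if and only if it is a solution for $(\hqseq,0,0)$.

Suppose that $\hqseq$ is admissible and satisfies \eqref{eq:fixedpoint}.
By Lemma \ref{lem:peel}, $x_p=W^{(p)}(\hqseq)$ is a solution for $(\hqseq,0,0)$, and hence for $(\qseq,g,n)$.
Theorem \ref{thm:comparison} with $t=1$ gives $F^{(p)}(\qseq,g,n)=W^{(p)}(\hqseq)$.
In particular $(\qseq,g,n)$ is admissible.

Conversely, suppose that $(\qseq,g,n)$ is admissible.
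By Lemma \ref{lem:peel}, $x_p=F^{(p)}(\qseq,g,n)$ is a solution for $(\qseq,g,n)$, and hence for $(\hqseq,0,0)$ with $\hat q_k=q_k+n\,g^{2k}x_k$.
Theorem \ref{thm:comparison}, applied to $(\hqseq,0,0)$ with $t=1$, gives $W^{(p)}(\hqseq)=x_p$.
So $\hqseq$ is admissible and satisfies \eqref{eq:fixedpoint}.

Finally, for an admissible triple we apply \eqref{eq:comparison} to $x_p=F_1^{(p)}$ and divide by $1-t$.
Since $(1-t^{|\map|})/(1-t)$ increases to $|\map|$ as $t\uparrow1$, monotone convergence yields
\begin{equation}\label{eq:pointed}
\sum_{(\map,\loopconf)\in\loopmaps^{(p)}}|\map|\,w(\map,\loopconf)=\lim_{t\uparrow1}\frac{F_1^{(p)}-F_t^{(p)}}{1-t}\leq r^{-p}.
\end{equation}
The expected number of vertices is therefore at most $r^{-p}/F^{(p)}(\qseq,g,n)<\infty$.
\end{proof}

\subsection{Corollaries}

Lemma \ref{lem:peel} and the case $t=1$ of Theorem \ref{thm:comparison} give an admissibility criterion that makes no reference to undecorated maps.

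\begin{corollary}
For $n\in[0,2]$, the triple $(\qseq,g,n)$ is admissible if and only if its loop equation has a solution.
The solution is then unique and equals $(F^{(p)}(\qseq,g,n))_{p\geq0}$.
\end{corollary}

\begin{remark}
The assumption $n\leq2$ enters only in passing from \eqref{eq:ricochet} to \eqref{eq:subharmonic}.
For $n=2$ and $g=r$ the bound \eqref{eq:pointed} is an equality, by \cite[Section 5.1]{Bud18}.
For $n<2$ the explicit computations of \cite{Bud18} improve it by a factor $h^\downarrow_{n/2}(p)\leq1$, the trapping probability of the ricocheted walk.
That refinement matters for the nesting statistics and scaling limits studied there, but it is not part of Theorem \ref{thm:admissibility}.
\end{remark}

\end{document}
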